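\documentclass[letterpaper,10pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{numless_thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{Detection of incompressible surfaces by the canonical curve of a punctured torus bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Segerman showed that each incompressible surface in a hyperbolic punctured torus bundle, other than a fiber or semi-fiber, comes from an ideal point on some component of the character variety. We show that for almost all such bundles, ordered by the trace of the monodromy, one component is enough: the canonical curve detects every incompressible surface except the fiber. There are infinitely many exceptions, even if semi-fibers are set aside. We also classify the ideal points for every hyperbolic punctured torus bundle, and show that all of its incompressible surfaces are detected by $\SL_2$ characters in every characteristic. To locate an ideal point on the canonical curve we follow a real arc from it to a torsion character of the fiber, and use Galois conjugation at both ends of such arcs.
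\end{abstract}

\section{Introduction}
\label{intro}

An irreducible representation of a free group of rank two into $\SL_2(\C)$ is determined up to conjugacy by the traces $x,y,z$ of the two generators and of their product. View the group as the fundamental group of a punctured torus $F$. A homeomorphism of $F$ then acts on triples $(x,y,z)$ by a polynomial map, which preserves the trace
$$\kappa=x^2+y^2+z^2-xyz-2$$
of the boundary. Characters of the mapping torus $M$ restrict to fixed points of this map. The fixed points form a curve, often with several components, and its points at infinity give surfaces in $M$. We ask which surfaces appear on which component.

\begin{defn}
For an algebraically closed field $K$, let $X(M;K)$ be the variety of $\SL_2(K)$ characters of $\pi_1M$, and put $X(M)=X(M;\C)$. Curves are always irreducible. An \textbf{ideal point} of a curve is a point of its smooth projective model at which some trace function has a pole. A \textbf{canonical curve} is a component of $X(M)$ that contains a lift of the discrete faithful character.
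\end{defn}

By an \textbf{incompressible surface} we mean one that is orientable, incompressible, $\partial$-incompressible, and without sphere or boundary parallel components. It is connected unless we say otherwise.

Culler and Shalen~\cite{cs} associate to an ideal point an action of $\pi_1M$ on a tree, with no inversions and no global fixed point. An element fixes a vertex exactly when its trace has no pole. Dual to the action there is a non-empty, possibly disconnected, incompressible surface, and the fundamental group of each of its components fixes an edge. Garden and Tillmann~\cite{gt} carry this out in arbitrary characteristic.

\begin{defn}
An ideal point \textbf{detects} $S$ if a union of parallel copies of $S$ is dual to its action. The boundary slope of $S$ is then \textbf{strongly detected} if no closed surface is dual to the action. A curve or variety detects $S$ if one of its ideal points does.
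\end{defn}

The closest earlier result is that of Segerman~\cite{seg}: over $\C$, every incompressible surface in a hyperbolic punctured torus bundle that is neither a fiber nor a semi-fiber is detected. His ideal points are built locally in the deformation variety, and the construction does not say on which component they lie. Ohtsuki~\cite{oht} classified the ideal points for two-bridge knots (see also \cite{ceo}). For general manifolds there are boundary slopes that are not strongly detected~\cite{ct} and surfaces that are not detected in any characteristic~\cite{gmt}, although every incompressible surface is detected by $\SL_n(\C)$ for some $n$~\cite{fkn}. The character varieties of punctured torus bundles are studied in \cite{blz,bp,ty}, and their components are known in some special families. Leach and Petersen~\cite{lp} showed that symmetries of a manifold restrict what its canonical curve can detect.

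Canonical curves of a punctured torus bundle differ only by signs and all detect the same surfaces, so we speak of \emph{the} canonical curve. Our main result is the following.

\begin{thm}
\label{main}
Consider the hyperbolic punctured torus bundles, up to homeomorphism, whose monodromy has trace at most $T$ in absolute value. The proportion of them in which the canonical curve detects every incompressible surface other than the fiber tends to $1$ as $T\to\infty$.
\end{thm}

One would like to have this for every bundle, at least for the surfaces in Segerman's theorem. That statement is false.

\begin{thm}
\label{exceptions}
In every hyperbolic punctured torus bundle the canonical curve detects the two surfaces given by the sides of the Farey strip. If the monodromy is $\pm L^lR^mL^lR^{m'}$ with $l,m,m'\geq2$, then the canonical curve fails to detect some incompressible surface that is neither a fiber nor a semi-fiber.
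\end{thm}

When all components are allowed there are no exceptions of any kind.

\begin{thm}
\label{all}
Let $M$ be a hyperbolic punctured torus bundle and $K$ any algebraically closed field. Every incompressible surface in $M$ is detected by $X(M;K)$. An ideal point of a curve containing an irreducible character detects exactly one surface, and the surfaces detected in this way are precisely those other than the fiber.
\end{thm}

Over $\C$ we also list the ideal points belonging to each surface (Theorem \ref{classify}).

\begin{cor}
For almost all hyperbolic punctured torus bundles, in the sense of Theorem \ref{main}, the boundary slope of every non fiber incompressible surface is strongly detected by the canonical curve.
\end{cor}
\begin{proof}
Apply Theorem \ref{main}, and recall that these bundles contain no closed incompressible surfaces~\cite{fh,cjr}.
\end{proof}

\begin{rmk}
Proposition \ref{criterion} gives a checkable sufficient condition for the conclusion of Theorem \ref{main}. We do not determine the surfaces detected by the canonical curve of each individual bundle. In particular we do not know whether semi-fibers and symmetry are the only obstructions.
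\end{rmk}

The plan is as follows. Section \ref{strip} recalls the classification of surfaces by paths in the Farey graph. In section \ref{to_surfaces} we show that the simple closed curves in $F$ whose traces stay bounded at an ideal point form a tree in the Farey graph, and that the axis of the monodromy in this tree is the path of the detected surface. The argument is a non-archimedean version of one of Bowditch~\cite{bow}. In section \ref{equations} we reverse the process. As in \cite{seg} we rescale the equations and solve them at infinity, but we use traces in place of tetrahedron shapes, and this makes the Jacobian diagonal.

The remaining sections keep track of components. In section \ref{real} we join ideal points by real arcs to points with $\kappa=2$, which are indexed by a finite abelian group $A$. Real solutions have been studied by Cantat~\cite{can} and, in the deformation variety, by Danciger~\cite{dan}. What we need is an explicit linear formula for the element of $A$ at the end of an arc. The Galois group of $\Q$ acts at both ends of the arcs, and the two actions are different. (For the use of cyclotomic special fibers in the study of two-bridge knots, compare Burde~\cite{bur}.) In section \ref{canonical} we start from a point that lies on the canonical curve by work of Heusener, Porti and Su\'arez~\cite{hps}. Conjugating first at infinity and then at $\kappa=2$, we reach all generators of a large cyclic subgroup of $A$. A sieve then finds, for each surface, an arc ending at one of these generators. Section \ref{counting} shows that the hypotheses of this argument almost always hold.

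\section{The Farey Strip of a Torus Bundle}
\label{strip}

Identify $H_1(F)$ with $\Z^2$. The vertices of the Farey graph are the primitive vectors up to sign, and $u,v$ are adjacent when $\det(u,v)=\pm1$. We draw the graph as a tessellation of $\mathbb{H}^2$ by ideal triangles. The triangles crossed by a geodesic form its \textbf{strip}, and the edges crossed are the \textbf{rungs} of the strip.

Up to conjugacy the monodromy of $M$ is $\pm\varphi$, where
\begin{equation}
\label{word}
\varphi=L^{c_1}R^{c_2}\cdots L^{c_{N-1}}R^{c_N},\qquad
L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad R=\begin{pmatrix}1&0\\1&1\end{pmatrix},
\end{equation}
$N\geq 2$ is even and all $c_r\geq1$. The sign acts trivially on the Farey graph and on the characters of $F$, and $\varphi$ will always denote the positive word. Extend $c_r$ periodically and define the \textbf{pivots} $P_r$, $r\in\Z$, by
$$P_0=(0,1),\qquad P_1=(1,0),\qquad P_{r+1}=c_rP_r+P_{r-1}.$$
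Then $\varphi P_r=P_{r+N}$. The \textbf{Farey strip} is the strip of the axis of $\varphi$. It is a union of fans. The fan at $P_r$ has $c_r$ triangles, and its far side runs through $P_{r-1},P_{r-1}+P_r,\ldots,P_{r+1}$.

\subsection{Minimal Paths}

A bi-infinite edge path is \textbf{minimal} if no two successive edges lie in one triangle. From now on a \textbf{path} $\gamma$ is a minimal path invariant under $\varphi$. Choose signs for its vertices $v_i$ so that $\det(v_i,v_{i+1})=1$. Then
\begin{equation}
\label{turn}
v_{i-1}+v_{i+1}=k_iv_i,\qquad |k_i|\geq2,\qquad \varphi v_i=\sigma v_{i+n}
\end{equation}
for integers $k_i$, a sign $\sigma$ and a period $n$. We orient $\gamma$ so that $n\geq1$.

Every path is a concatenation of rungs $P_rP_{r+1}$ and far sides of fans (\cite{fh}; see also \cite[section 3.1]{seg}). So it is specified by the set of pivots that it omits, and it never omits two consecutive pivots. At a pivot $P_r$ on $\gamma$, the number $|k_i|$ is $c_r$ plus the number of omitted pivots among $P_{r\pm1}$. At all other vertices $|k_i|=2$.

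The two sides of the Farey strip are the paths $\gamma_+$ and $\gamma_-$ that omit all even and all odd pivots respectively. For $\gamma_+$ we have $\sigma=1$, with $k_i=c_r+2$ at each odd pivot $P_r$ and $k_i=2$ elsewhere.

\subsection{Incompressible Surfaces}

Given $\gamma$, place in each block $F\times[i,i+1]$ of the infinite cyclic cover of $M$ a saddle that joins two parallel arcs of slope $v_i$ to two parallel arcs of slope $v_{i+1}$. The union of the saddles descends to a surface in $M$. Let $S_\gamma$ be this surface if it is orientable, and the boundary of its regular neighborhood if not.

\begin{numless_thm}[Floyd--Hatcher {\cite[Theorem 1.1]{fh}}]
Each incompressible surface in $M$ is isotopic to exactly one of the fiber and the surfaces $S_\gamma$, and all of these are incompressible.
\end{numless_thm}

For a primitive vector $v$, let $g_v\in\pi_1F$ be represented by the simple closed curve of class $v$.

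\begin{lemma}
\label{loop}
For each vertex $v_i$ of $\gamma$, a non-zero power of $g_{v_i}$ is freely homotopic into $S_\gamma$.
\end{lemma}
\begin{proof}
The saddle above level $i$ is a graph over the parallelogram obtained by cutting $F$ along the arcs of slopes $v_i$ and $v_{i+1}$. The same holds below, with $v_{i-1}$ in place of $v_{i+1}$. The two saddles are glued along their two sides of slope $v_i$. Cross the upper saddle from the midpoint of one of these sides to the midpoint of the other, and return across the lower saddle. The resulting loop projects into the annulus obtained by cutting $F$ along the arc of slope $v_i$, and its homology class is $\pm(v_{i+1}+v_{i-1})=\pm k_iv_i$. It is therefore homotopic to $g_{v_i}^{\pm k_i}$. The loop or its square lifts to $S_\gamma$.
\end{proof}

\section{From Ideal Points to Surfaces}
\label{to_surfaces}

\subsection{Markoff Maps}

A representation $\rho$ of $\pi_1F$ into $\SL_2$ gives a function $f(v)=\tr\rho(g_v)$ on the vertices of the Farey graph, and
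\begin{equation}
\label{markoff}
f(u+v)+f(u-v)=f(u)f(v)\qquad\text{for adjacent $u,v$.}
\end{equation}
Solutions of \eqref{markoff} are called \textbf{Markoff maps}. The values $x,y,z$ on any one triangle are arbitrary, and all other values are integer polynomials in them. The quantity $\kappa$ does not depend on the triangle. Over an algebraically closed field, Markoff maps are the same as characters of $F$. Those with $\kappa\neq2$ are irreducible and determine $\rho$ up to conjugacy.

Let $Y\subset K^3$ be the variety of Markoff maps with $f\circ\varphi=f$. Restriction to the fiber maps $X(M;K)$ to $Y$.

\begin{lemma}
\label{tree}
Let $f$ be a $\varphi$-invariant Markoff map with values in a field with a non-archimedean absolute value, and suppose $|f(v)|>1$ for some $v$. Then there is exactly one path $\gamma$ with $|f|\leq1$ at all of its vertices. On each edge of $\gamma$ we have $|f(v_i+v_{i+1})|^2=|\kappa|>1$.
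\end{lemma}
\begin{proof}
Let $\Gamma$ be the full subgraph on the vertices with $|f|\leq1$. It contains no triangle, since otherwise it would contain every vertex. Suppose that $|f|$ attains its maximum on some strip at the vertex $u$, so that $|f(u)|>1$, and let $uv$ be a rung. Both $u+v$ and $u-v$ belong to the strip. So \eqref{markoff} gives $|f(u)f(v)|\leq|f(u)|$, and $v\in\Gamma$.

The Farey strip has finitely many vertices modulo $\varphi$, and each lies on a rung. Hence $\Gamma$ is non-empty. Next let $w,w'\in\Gamma$ be distinct and non-adjacent. The maximum on the strip of the geodesic $ww'$ is attained at a vertex other than $w,w'$, and such a vertex lies on a rung. So some rung has an endpoint $v\in\Gamma$. The geodesics $wv$ and $vw'$ cross fewer edges than $ww'$ does. By induction $\Gamma$ is connected.

Every embedded cycle of length at least four in the Farey graph has a chord. Since $\Gamma$ is full and has no triangles, it is a tree. Now $\varphi$ acts on $\Gamma$ with no periodic vertices, so it has a unique invariant line. This line is minimal, again because there are no triangles, and any path contained in $\Gamma$ is an invariant line. Finally $v_i+v_{i+1}\notin\Gamma$, and the last assertion follows from the formula for $\kappa$.
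\end{proof}

We apply the lemma to the function field of a curve in $Y$, with the valuation at an ideal point. We call the resulting $\gamma$ the \textbf{type} of the ideal point. Note that $\kappa$ has a pole at every ideal point of $Y$.

\subsection{The Detected Surface}

\begin{prop}
\label{detect}
An ideal point of a curve in $X(M;K)$ containing an irreducible character restricts to an ideal point of $Y$. If this has type $\gamma$, then every dual incompressible surface consists of parallel copies of $S_\gamma$. Every ideal point of $Y$ arises in this way.
\end{prop}
\begin{proof}
Suppose that no $f(v)$ has a pole. Then no element of $\pi_1F$ has a trace with a pole, and $\pi_1F$ fixes a vertex of the tree. Its fixed subtree is invariant under $\pi_1M$. A generator of $\pi_1M/\pi_1F$ has no fixed point in this subtree, so it translates along a line in it. The ends of the line are fixed by $\pi_1M$. The tautological representation is therefore reducible over the completion of its field, and all characters on the curve are reducible. This is a contradiction, and the first assertion follows.

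Consider a component of a dual surface. The traces of loops in it have no poles, so it is not the fiber. Hence it is some $S_{\gamma'}$. If the trace of a non-zero power of an element has no pole, then neither does the trace of the element, as one sees from the eigenvalues. By Lemma \ref{loop}, $f$ has no pole at any vertex of $\gamma'$. By Lemma \ref{tree}, $\gamma'=\gamma$. All components are thus isotopic to $S_\gamma$, and so they are parallel.

Now let $Z$ be a curve in $Y$. Since $\kappa$ is non-constant on $Z$, the generic point of $Z$ is the character of an absolutely irreducible representation $\rho$ over a finite extension of $K(Z)$. Composing $\rho$ with the monodromy does not change its character, and so gives a conjugate representation. After a further finite extension $\rho$ extends to $\pi_1M$. This gives a curve in $X(M;K)$ that contains irreducible characters and dominates $Z$. The induced map of smooth projective models is onto, and preserves poles.
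\end{proof}

\section{Trace Equations and Solutions}
\label{equations}

\subsection{Changing variables}

Define polynomials $U_m(x)$, $m\in\Z$, by $U_0=0$, $U_1=1$ and $U_{m+1}+U_{m-1}=xU_m$. Then $U_m(2\cos\alpha)=\sin m\alpha/\sin\alpha$. For $k\neq0$ the polynomial $U_k$ is monic up to sign. Its complex roots are simple, they are the numbers $2\cos(\pi j/|k|)$ with $0<j<|k|$, and at such a root $U_{k+1}=(-1)^j$.

Fix a path $\gamma$. For a Markoff map $f$ put
$$x_i=f(v_i),\qquad z_i=f(v_i+v_{i+1}).$$
For fixed $i$ the values $y_m=f(mv_i-v_{i-1})$ satisfy $y_{m+1}+y_{m-1}=x_iy_m$, and by \eqref{turn}
\begin{equation}
\label{fan}
y_{-1}=z_{i-1},\qquad y_0=x_{i-1},\qquad y_{k_i}=x_{i+1},\qquad y_{k_i+1}=z_i.
\end{equation}
Since $y_m=U_{m+1}(x_i)y_0-U_m(x_i)y_{-1}$, we get
\begin{equation}
\label{rec}
\begin{aligned}
x_{i+1}&=U_{k_i+1}(x_i)\,x_{i-1}-U_{k_i}(x_i)\,z_{i-1},\\
z_i&=U_{k_i+2}(x_i)\,x_{i-1}-U_{k_i+1}(x_i)\,z_{i-1}.
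\end{aligned}
\end{equation}
The map $f$ lies in $Y$ exactly when $(x_n,x_{n+1},z_n)=(x_0,x_1,z_0)$.

We now take the indices of the $x_i$ modulo $n$, and substitute $\eps=1/z_0$ and $u_i=\eps z_i$. The second line of \eqref{rec} defines $u_1,\ldots,u_n$ as integer polynomials in $\eps,x_1,\ldots,x_n$:
\begin{equation}
\label{u}
u_0=1,\qquad u_i=\eps\, U_{k_i+2}(x_i)\,x_{i-1}-U_{k_i+1}(x_i)\,u_{i-1}.
\end{equation}
The first line becomes
\begin{equation}
\label{E}
U_{k_i}(x_i)\,u_{i-1}=\eps\big(U_{k_i+1}(x_i)\,x_{i-1}-x_{i+1}\big),\qquad 1\leq i\leq n.
\end{equation}
Points of $Y$ with $z_0\neq0$ correspond to solutions of \eqref{E} with $\eps\neq0$ and $u_n=1$.

\subsection{Solving at infinity}

Call $j=(j_1,\ldots,j_n)$ \textbf{admissible} if $0<j_i<|k_i|$ for all $i$ and an even number of the $j_i$ are even. Write $\xi_i=2\cos(\pi j_i/|k_i|)$.

\begin{thm}
\label{classify}
Let $K=\C$. For each admissible $j$ there is a unique ideal point $\bar p(\gamma,j)$ of $Y$ of type $\gamma$ at which $x_i=\xi_i$ for all $i$, and there are no other ideal points of type $\gamma$. Their number is
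$$\frac12\Big(\delta+\prod_{i=1}^n\big(|k_i|-1\big)\Big),$$
where $\delta=1$ if all $k_i$ are even and $\delta=0$ otherwise. At $\bar p(\gamma,j)$ the function $\eps$ is a local parameter, $z_i/z_{i-1}=(-1)^{j_i+1}$, and the $x_i$ are power series in $\eps$ over $\Q(\xi_1,\ldots,\xi_n)$. An automorphism of $\C$ acts on these series as it acts on $(\xi_1,\ldots,\xi_n)$.
\end{thm}
\begin{proof}
At an ideal point of type $\gamma$ the $x_i$ are regular and the $z_i$ have poles. By \eqref{rec}, $U_{k_i}(x_i)$ vanishes there. So $x_i=\xi_i$ for some $0<j_i<|k_i|$, and $z_i/z_{i-1}=(-1)^{j_i+1}$ at the point. Since $z_n=z_0$, the tuple $j$ is admissible.

Conversely let $j$ be admissible. The point $\eps=0$, $x=\xi$ solves \eqref{E}, and there $u_i=\pm1$ and $u_n=1$. The Jacobian of \eqref{E} with respect to $x$ at this point is diagonal, with non-zero entries $U_{k_i}'(\xi_i)u_{i-1}$. So exactly one branch of solutions passes through the point. It is parametrized by $\eps$, and is given by power series over $\Q(\xi_1,\ldots,\xi_n)$. Uniqueness of these series gives the statement about automorphisms.

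It remains to see that $u_n=1$ along the branch. The Markoff map with initial values $(x_0,x_1,1/\eps)$ takes the values $(x_0,x_1,u_n/\eps)$ one period later. Both triples give the same $\kappa$, which is a monic quadratic in the third entry. Hence either $u_n=1$ identically or $u_n=\eps x_0x_1-1$ identically, and the value at $\eps=0$ excludes the second case.

For the count, note that the number of odd $j_i$ between $0$ and $|k_i|$ exceeds the number of even ones by $1$ if $k_i$ is even and by $0$ if $k_i$ is odd.
\end{proof}

\subsection{Arbitrary characteristic}

\begin{proof}[Proof of Theorem \ref{all}]
The fiber is detected by the curve of diagonal representations that factor through $\pi_1M/\pi_1F$. By Proposition \ref{detect}, it remains to find an ideal point of $Y$ over $K$ of each type $\gamma$.

The tuple $j=(1,\ldots,1)$ is admissible. The corresponding curve of solutions of \eqref{E} is defined over $\overline{\Q}$. Let $\mathcal Z$ be the closure of its image in $\operatorname{Spec}\Z[\eps,x_1,\ldots,x_n]$. This is an integral scheme whose generic fiber over $\Z$ is one-dimensional, so every component of $\mathcal Z_K$ has dimension at least one. The equations \eqref{E} and $u_n=1$ hold on $\mathcal Z$. The $\xi_i$ are algebraic integers, so the point $(0,\xi)$ specializes to a point of $\mathcal Z_K$.

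On the locus $\eps=0$, equation \eqref{u} and $u_n=1$ show that no $u_i$ vanishes. Then \eqref{E} gives $U_{k_i}(x_i)=0$ for all $i$, so this locus is finite. Therefore $\mathcal Z_K$ contains a curve through our point on which $\eps$ is not identically zero. Along a branch of this curve we have a $\varphi$-invariant Markoff map for which the $x_i$ are regular and $z_0$ has a pole. This is an ideal point of type $\gamma$.
\end{proof}

\subsection{Semi-fibers}

\begin{prop}
\label{semi}
The surface $S_\gamma$ is a semi-fiber if and only if $|k_i|=2$ for all $i$.
\end{prop}
\begin{proof}
Sufficiency is proved in \cite[section 6]{seg}. If $S_\gamma$ is a semi-fiber, then $\pi_1S_\gamma$ is normal in $\pi_1M$ with infinite dihedral quotient. Consider the action at an ideal point over $\bar p(\gamma,(1,\ldots,1))$. The normal subgroup $\pi_1S_\gamma$ fixes an edge, so it fixes the minimal invariant subtree pointwise, and that subtree is a line. Take generators of $\pi_1F$ of classes $v_i$ and $v_{i+1}$. Each has a fixed point and their product has none, so each reverses the line. An element of $\SL_2$ that exchanges two ends of the tree has trace zero. Thus $2\cos(\pi/|k_i|)=0$.
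\end{proof}

In this case there is only one admissible $j$, and the solution of \eqref{E} is $x_i=0$. The curve is the line of characters $(0,0,z)$. These are dihedral, and irreducible for $z\neq\pm2$. So Theorem \ref{all} is consistent with the familiar fact that a curve containing a Zariski dense representation cannot detect a semi-fiber.

\section{Real Arcs and Torsion Points}
\label{real}

From now on $K=\C$.

\subsection{Torsion points}

Let $A=\Z^2/(1-\varphi)\Z^2$, a group of order $\tr\varphi-2$. For $w\in A$ define a point of $Y$ with $\kappa=2$ by
$$f_w(v)=2\cos\big(2\pi\det((1-\varphi)^{-1}w,\,v)\big).$$
In particular $f_0=2$ is the trivial character. If $w$ and $w'$ generate the same subgroup of $A$, then $w'=uw$ with $u$ prime to $|A|$, and so $f_w$ and $f_{w'}$ are Galois conjugate.

\begin{lemma}
\label{smooth}
The Zariski tangent space to $Y$ at $f_w$ has dimension at most one. In particular $f_w$ lies on at most one curve of $Y$, and is a smooth point of it. At $f_0$ the tangent space is spanned by the quadratic form $\Delta(v)=\det(v,\varphi v)$.
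\end{lemma}
\begin{proof}
The linearization of \eqref{markoff} at $f_0$ is the parallelogram law. So the tangent space to $\C^3$ at $f_0$ is the space of quadratic forms on $\Z^2$, and the forms invariant under $\varphi$ are the multiples of $\Delta$.

Put $\omega=(1-\varphi)^{-1}w$. If $2\omega\in\Z^2$, then $f_w/2$ is a $\varphi$-invariant sign character, and multiplication by it is an automorphism of $Y$ taking $f_w$ to $f_0$. Otherwise the equivariant map $\eta\mapsto 2\cos(2\pi\det(\eta,\cdot))$ from $\C^2/\Z^2$ to $\C^3$ is an immersion at $\omega$. The tangent space to $\C^3$ at $f_w$ then contains an invariant plane on which the derivative of the monodromy has the same eigenvalues as $\varphi$. Neither of these is $1$, so the fixed subspace has dimension at most one.
\end{proof}

\subsection{Following an arc}

\begin{defn}
A \textbf{marking} of $\gamma$ consists of signs $e_i$, $i\in\Z$, with $e_{i+n}=\sigma e_i$, and integers $m_1,\ldots,m_n$, such that the integers
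$$J_i=2m_i+\tfrac12(e_{i-1}+e_{i+1})\qquad\text{satisfy}\qquad 0<\frac{J_i}{e_ik_i}<1 .$$
\end{defn}

Put $j_i=|J_i|$. Then $(-1)^{j_i+1}=e_{i-1}e_{i+1}$, and the product of these signs over a period is $\sigma^2=1$. So $j$ is admissible.

\begin{prop}
\label{arc}
For each marking, the curve of $Y$ that has $\bar p(\gamma,j)$ as an ideal point passes through $f_w$, where
$$w=\sum_{i=1}^n m_iv_i .$$
\end{prop}
\begin{proof}
The series in Theorem \ref{classify} are real. So the curve is defined over $\mathbb{R}$, and $\bar p=\bar p(\gamma,j)$ lies on a circle of real points of its smooth projective model. Write $\kappa=2+4t$. Leave $\bar p$ along the circle in the direction in which $\eps$ has sign $-e_0e_1$, and stop on first reaching an ideal point or a point with $t=0$. On the open arc traversed we have $t>0$.

\emph{The angle equations.} Put $D_i=z_i-x_ix_{i+1}/2$. The formula for $\kappa$ gives
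$$D_i^2=4t+\tfrac14(4-x_i^2)(4-x_{i+1}^2).$$
Near the start of the arc all $|x_i|<2$, and $D_i$ has sign $-e_ie_{i+1}$ by Theorem \ref{classify}. As long as all $|x_i|<2$ the $D_i$ cannot change sign, and we may write $x_i=2\cos\alpha_i$ with $0<e_i\alpha_i<\pi$. Then $\alpha_{i+n}=\sigma\alpha_i$ and
\begin{equation}
\label{D}
D_i=-2e_ie_{i+1}\sqrt{t+\sin^2\alpha_i\sin^2\alpha_{i+1}} .
\end{equation}
Define angles $\beta_i^\pm$ by
$$\cos\beta_i^\pm=\frac{\cos\alpha_{i\pm1}}{\sqrt{1+t/\sin^2\alpha_i}},\qquad 0<e_{i\pm1}\beta_i^\pm<\pi .$$
Note that $\beta_i^\pm$ lies between $\alpha_{i\pm1}$ and $e_{i\pm1}\pi/2$.

The sequence $y_m$ in \eqref{fan} has the form $y_m=r\cos(m\alpha_i-\beta)$ with $r>0$. Its terms with $m=0,-1$ give
$$r\cos\beta=2\cos\alpha_{i-1},\qquad -r\sin\alpha_i\sin\beta=D_{i-1}.$$
By \eqref{D} we get $r^2=4+4t/\sin^2\alpha_i$ and $\beta\equiv\beta_i^-\pmod{2\pi}$. In the same way the terms with $m=k_i,k_i+1$ give $k_i\alpha_i-\beta\equiv\beta_i^+$. So $k_i\alpha_i-\beta_i^--\beta_i^+$ is a multiple of $2\pi$, and is constant by continuity. At $\bar p$ we have $k_i\alpha_i\to\pi J_i$ and $\beta_i^\pm\to e_{i\pm1}\pi/2$. This identifies the multiple:
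\begin{equation}
\label{angle}
k_i\alpha_i=\beta_i^-+\beta_i^++2\pi m_i,\qquad 1\leq i\leq n.
\end{equation}

\emph{The arc ends at $t=0$.} Suppose that $\sin\alpha_i\to0$ at an interior point of the arc. Then $\beta_i^\pm\to e_{i\pm1}\pi/2$, so \eqref{angle} gives $\alpha_i\to\pi J_i/k_i$. This is not a multiple of $\pi$, a contradiction. Hence all $|x_i|<2$, and \eqref{D} and \eqref{angle} hold, on the whole open arc.

Suppose that the arc ends at an ideal point. There $t\to+\infty$, the type is $\gamma$, and \eqref{angle} again gives $\alpha_i\to\pi J_i/k_i$. So the endpoint is $\bar p$, and we have gone round the whole circle. We must then approach $\bar p$ from the side on which the local parameter $\eps$ has sign $e_0e_1$. This contradicts \eqref{D} for $i=0$. Therefore the arc ends at a point $f\in Y$ with $t=0$.

\emph{The endpoint.} We claim that $\beta_i^\pm-\alpha_{i\pm1}\to0$ at the end of the arc. This is clear unless $\sin\alpha_i\to0$. In that case write \eqref{angle} as
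$$k_i\alpha_i-\pi J_i=\big(\beta_i^--e_{i-1}\pi/2\big)+\big(\beta_i^+-e_{i+1}\pi/2\big).$$
The left side tends to a non-zero multiple of $\pi$, and each term on the right has absolute value less than $\pi/2$. So $\beta_i^\pm$ tends to an endpoint of its interval. As $\alpha_{i\pm1}$ lies between $\beta_i^\pm$ and that endpoint, the claim follows. The limiting angles thus satisfy
$$k_i\alpha_i=\alpha_{i-1}+\alpha_{i+1}+2\pi m_i,$$
and \eqref{D} gives $z_i=2\cos(\alpha_i+\alpha_{i+1})$.

Let $\ell_i$ be the linear form with $\ell_i(v_i)=\alpha_i$ and $\ell_i(v_{i+1})=\alpha_{i+1}$. The Markoff maps $f$ and $2\cos\ell_0$ agree on a triangle, so they are equal. Evaluating on $v_i$ and $v_{i+1}$ shows that $\ell_{i-1}-\ell_i=2\pi m_i\det(v_i,\cdot)$. Hence $\ell_0-\ell_n=2\pi\det(w,\cdot)$. Also $\ell_n\circ\varphi=\ell_0$, because $\varphi v_i=\sigma v_{i+n}$ and $\alpha_{i+n}=\sigma\alpha_i$. If $\ell_0=2\pi\det(\omega,\cdot)$, it follows that $(1-\varphi)\omega=w$. So $f=f_w$.
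\end{proof}

\section{The Canonical Curve}
\label{canonical}

\subsection{The curve through the trivial character}

The path $\gamma_+$ has the marking $e_i=1$, $m_i=0$, for which $j=(1,\ldots,1)$ and $w=0$. By Proposition \ref{arc} and Lemma \ref{smooth} there is a unique curve $Y_0$ of $Y$ through $f_0$, and $\bar p(\gamma_+,(1,\ldots,1))$ is one of its ideal points. By uniqueness $Y_0$ is invariant under all automorphisms of $\C$.

To identify $Y_0$ we use the regeneration of hyperbolic structures from Sol. Let $\overline M$ be the closed torus bundle obtained by filling the puncture of each fiber, and let $\Sigma=\overline M\setminus M$.

\begin{numless_thm}[Heusener--Porti--Su\'arez \cite{hps}]
There is a continuous family of hyperbolic cone structures on $\overline M$, singular along $\Sigma$, with cone angle $\alpha\in(0,2\pi)$. As $\alpha\to0$ their holonomy characters tend to that of the complete structure on $M$. As $\alpha\to2\pi$ the structures collapse to the base circle, and their holonomy characters tend to a $\PSL_2(\C)$ character that is trivial on $\pi_1F$.
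\end{numless_thm}

\begin{prop}
\label{Y0}
A canonical curve detects $S_\gamma$ if and only if $Y_0$ has an ideal point of type $\gamma$.
\end{prop}
\begin{proof}
By Hodgson and Kerckhoff~\cite{hk}, the holonomy of a hyperbolic cone structure with angle at most $2\pi$ along a knot is a smooth point of the $\PSL_2(\C)$ character variety of the complement. The same holds for the complete structure. So the characters in the theorem, and their limit at $\alpha=2\pi$, lie on the component through the discrete faithful character. A canonical curve of $X(M)$ maps onto this component by a finite map. It therefore contains a character whose restriction to $F$ is twice a $\varphi$-invariant sign character.

This sign character extends to $\pi_1M$. Multiplying by the extension does not change the detected surfaces, and gives a canonical curve whose image in $Y$ contains $f_0$. The image is not a point, so it is dense in $Y_0$. Now apply Proposition \ref{detect}.
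\end{proof}

\subsection{Symmetries}

The next proposition is a form of the obstruction found by Leach and Petersen~\cite{lp}. We include a direct proof.

\begin{prop}
\label{symmetry}
Suppose that $\theta\in\GL_2(\Z)$ satisfies $\theta\varphi\theta^{-1}=\varphi^{\det\theta}$. If $Y_0$ has an ideal point of type $\gamma$, then $\theta\gamma=\gamma$.
\end{prop}
\begin{proof}
The map $f\mapsto f\circ\theta$ preserves $Y$ and fixes $f_0$, so it preserves $Y_0$. It has finite order on $Y$, because $\theta$ preserves the Farey strip and so has a power in $\pm\langle\varphi\rangle$. The hypothesis gives $\Delta\circ\theta=\Delta$, so the derivative at the smooth point $f_0$ is $1$. An automorphism of finite order with this property is the identity. Hence $f\circ\theta=f$ on $Y_0$, and the uniqueness in Lemma \ref{tree} gives $\theta\gamma=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exceptions}]
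We have seen that $Y_0$ has an ideal point of type $\gamma_+$. Shifting the indices of the $c_r$ by one conjugates $\varphi$ in $\GL_2(\Z)$ and exchanges $\gamma_+$ with $\gamma_-$. So $Y_0$ also has an ideal point of type $\gamma_-$.

If $(c_1,\ldots,c_4)=(l,m,l,m')$, then $c_{2+r}=c_{2-r}$ for all $r$. So there is a linear map with $\theta P_{2+r}=(-1)^rP_{2-r}$ for all $r$. It has determinant $-1$ and conjugates $\varphi$ to $\varphi^{-1}$. Let $\gamma$ omit exactly the pivots $P_r$ with $r\equiv1\pmod4$. At the other pivots $|k_i|$ takes the values $m+1$, $l$ and $m'+1$. So $\gamma$ is minimal, and $S_\gamma$ is not a semi-fiber by Proposition \ref{semi}. But $\theta$ exchanges the vertices $P_1$ and $P_3$, so $\theta\gamma\neq\gamma$. Propositions \ref{Y0} and \ref{symmetry} finish the proof.
\end{proof}

\subsection{Reaching every surface}

Let $G$ be the least integer such that any $G$ consecutive integers include one that is prime to $|A|=\tr\varphi-2$.

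\begin{prop}
\label{criterion}
Suppose that the word \eqref{word} has the following two properties.
\begin{enumerate}
\item[(i)] For some odd $r$, the number $c_r+2$ is a prime $p\geq5$ that divides no $c_{r'}+2$ with $r'$ odd and $r'\not\equiv r\pmod N$. Let $h$ be the index of the subgroup $C\subset A$ generated by $P_r$.
\item[(ii)] For some $1\leq s\leq N-5$, the six terms $c_s,\ldots,c_{s+5}$ are all at least $2hG+1$, and $\gcd(c_{s+1},c_{s+3})=\gcd(c_{s+2},c_{s+4})=1$.
\end{enumerate}
Then the canonical curve detects every incompressible surface other than the fiber.
\end{prop}
\begin{proof}
We first show that $Y_0$ contains $f_w$ for every generator $w$ of $C$. Along $\gamma_+$ one of $k_1,\ldots,k_n$ equals $p$, namely the one at a translate of $P_r$, and the others are prime to $p$. Choose $u$ with $u\equiv3\pmod{2p}$ and $u\equiv1\pmod{2k_i}$ for all the other $k_i$. There is an automorphism of $\C$ that raises each $e^{\pi\sqrt{-1}/k_i}$ to the power $u$. By Theorem \ref{classify} it takes $\bar p(\gamma_+,(1,\ldots,1))$ to $\bar p(\gamma_+,j)$, where $j$ has entry $3$ at $P_r$ and $1$ elsewhere. So this too is an ideal point of $Y_0$. It comes from the marking with all $e_i=1$, with $m_i=1$ at $P_r$, and with $m_i=0$ elsewhere. By Proposition \ref{arc}, $f_{P_r}\in Y_0$. Conjugating again gives all generators of $C$.

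Now let $\gamma$ be any path. By Proposition \ref{arc}, Lemma \ref{smooth} and Proposition \ref{Y0}, it is enough to find a marking of $\gamma$ for which $w$ generates $C$.

\emph{Choice of pivots.} Among $P_s,\ldots,P_{s+5}$, either $\gamma$ contains two consecutive pivots, or it contains exactly every second one. Let $\mathcal R$ consist of the two consecutive pivots in the first case, and of the three alternate pivots in the second. We claim that $\mathcal R$ generates $\Z^2$, and that two of its members are an odd distance apart along $\gamma$. This is clear in the first case. In the second, say $\mathcal R=\{P_s,P_{s+2},P_{s+4}\}$. The quotient $\Z^2/\Z P_{s+2}$ is generated by $P_{s+1}\equiv P_{s+3}$, and in it $P_s$ and $P_{s+4}$ are $-c_{s+1}$ and $c_{s+3}$ times this generator. The two distances along $\gamma$ are $c_{s+1}$ and $c_{s+3}$. These numbers are coprime, which proves the claim. The other set of three pivots is treated in the same way.

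\emph{Choice of signs.} If $\sigma=1$, take all $e_i=1$. If $\sigma=-1$, take $e_ie_{i+1}=-1$ on the edges of the odd segment just found and of its translates, and $e_ie_{i+1}=1$ on all other edges. In both cases $e_{i+n}=\sigma e_i$. The integer $J_i$ has to be even only at the ends of the odd segments, where $|k_i|\geq3$. So at each vertex the allowed values of $m_i$ form a non-empty interval. At a pivot in $\mathcal R$ there are at least $\lfloor(|k_i|-1)/2\rfloor\geq hG$ of them. Hence, for a fixed $w_0\in A$, markings of $\gamma$ realize all elements
$$w=w_0+\sum_{P\in\mathcal R}m_PP,\qquad 0\leq m_P<hG .$$

\emph{The sieve.} We have $hA\subset C$, so we may write $hP=d_PP_r$ in $A$ for each $P\in\mathcal R$. Since $\mathcal R$ generates $A$, we can choose $0\leq m_P<h$ so that $w\equiv P_r$ modulo $hA$. Then $w=u_0P_r$, where $u_0\equiv1$ modulo the greatest common divisor of $|C|$ and the $d_P$. Replacing each $m_P$ by $m_P+h\mu_P$, with $0\leq\mu_P<G$, replaces $u_0$ by
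$$u_0+\sum_{P\in\mathcal R}\mu_Pd_P .$$
We need this to be prime to $|C|$. A prime that divides $|C|$ and every $d_P$ never divides it. Order $\mathcal R$, and assign each other prime factor of $|C|$ to the last $P$ for which it does not divide $d_P$. Choose the $\mu_P$ in order. At the step for $P$, the number $d_P$ is invertible modulo the product of the primes assigned to $P$. By the definition of $G$, some $0\leq\mu_P<G$ makes the sum prime to that product. Later choices do not change the sum modulo these primes. At the end $w$ generates $C$.
\end{proof}

\section{Counting Torus Bundles}
\label{counting}

Write the word \eqref{word} as
$$\varphi=\begin{pmatrix}a&a'\\ b&b'\end{pmatrix},\qquad a=\langle c_1,\ldots,c_N\rangle,\quad b=\langle c_2,\ldots,c_N\rangle,\quad b'=\langle c_2,\ldots,c_{N-1}\rangle,$$
where the brackets denote continuants. Then $b/a=[0;c_1,\ldots,c_N]$ and $a\leq\tr\varphi\leq2a$. Each rational number in $(0,1)$ has exactly one expansion of even length. So the set $W$ of words with $a\leq T$ corresponds to the set of reduced fractions in $(0,1)$ with denominator at most $T$, and $|W|\sim3T^2/\pi^2$.

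Put $\Lambda=\log T$ and $Q=\Lambda^{0.9}$. Words in $W$ have $N\ll\Lambda$. All implied constants are absolute, and $\tau$ is the divisor function.

\subsection{Most words satisfy the criterion}

\begin{prop}
\label{most}
All but $o(T^2)$ words in $W$ satisfy the hypotheses of Proposition \ref{criterion}.
\end{prop}
\begin{proof}
We show that each of the following holds with $o(T^2)$ exceptions.
\begin{enumerate}
\item For some odd $r$, $c_r+2$ is a prime in $[Q,2Q]$. Also, some six consecutive terms lie in $[\Lambda^{1/8},2\Lambda^{1/8}]$ and satisfy the two coprimality conditions.
\item No prime $p\geq Q$ divides $c_r+2$ for two different $r\in\{1,\ldots,N\}$.
\item For each odd $r$ with $c_r+2\geq Q$, the subgroup generated by $P_r$ has index less than $\Lambda^{0.11}$ in $A$.
\item $G\ll\Lambda^{0.003}$.
\end{enumerate}
This suffices, since then $2hG+1\ll\Lambda^{0.113}$, which is less than $\Lambda^{1/8}$ for large $T$.

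\emph{Property 1.} Consider the first $\ell=\lfloor\Lambda^{0.99}\rfloor$ partial quotients of a uniformly random real number in $(0,1)$. Whatever the earlier ones are, the next partial quotient equals $c$ with probability between $1/(3c^2)$ and $2/c^2$ \cite[\S12]{khi}. So each odd position supplies the prime with conditional probability $\gg1/(Q\log Q)$. Each of $\lfloor\ell/6\rfloor$ disjoint blocks supplies the six terms with conditional probability $\gg\Lambda^{-3/4}$. Both events therefore occur among the first $\ell$ terms with probability $1-o(1)$. The expected value of $\log\langle c_1,\ldots,c_\ell\rangle$ is $O(\ell)$, so this continuant is at most $T^{1/10}$ with probability $1-o(1)$.

The real numbers with all three properties form, up to endpoints, a union of $O(T^{1/5})$ open intervals. Their total length is $1-o(1)$, and $c_1,\ldots,c_\ell$ are constant on each. By M\"obius inversion an interval $I$ contains $|I||W|+O(T\Lambda)$ of our fractions. Summing over the intervals proves property 1.

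\emph{Property 2.} Split a word as $w_1,c,w_2,c',w_3$, where $c,c'$ are single terms and the $w_i$ may be empty. Then $a\geq cc'\langle w_1\rangle\langle w_2\rangle\langle w_3\rangle$. At most $2m$ sequences have continuant $m$. So for given $c,c'$ there are $O(T^2\Lambda^2/(cc')^2)$ such words in $W$. Summing over $c\equiv c'\equiv-2\pmod p$ and over $p\geq Q$ bounds the number of exceptions by
$$O\Big(T^2\Lambda^2\sum_{p\geq Q}p^{-4}\Big)=O(T^2\Lambda^{-0.7}).$$

\emph{Property 3.} Rotate an exceptional word so that $r=1$. This conjugates $\varphi$ and preserves the index. The rotated word has $a\leq2T$, and arises from $O(\Lambda)$ words of $W$. For it the index is $\gcd(b,b'-1)$, and $1\leq b'\leq b\leq2T/c_1$. The pair $(b,b')$ determines $c_2,\ldots,c_N$, since $b'/b=[0;c_N,\ldots,c_2]$ is the expansion of odd length. The number of pairs with $b'\leq b\leq Z$ and $\gcd(b,b'-1)\geq\Lambda^{0.11}$ is $O(Z^2\Lambda^{-0.11}+Z)$. Summing over $Q-2\leq c_1\leq2T$ bounds the number of exceptions by
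$$O\big(\Lambda\,(T^2Q^{-1}\Lambda^{-0.11}+T\Lambda)\big)=O(T^2\Lambda^{-0.01}).$$

\emph{Property 4.} If $|A|$ has $\nu$ distinct prime factors, then $G\ll(\nu\log(\nu+2))^2+1$ by Iwaniec's bound for Jacobsthal's function~\cite{iwa}. So it is enough to show that $a+b'-2$ rarely lies in the set $E$ of positive integers up to $2T$ with more than $\Lambda^{0.001}$ distinct prime factors. Since $\sum_{m\leq2T}\tau(m)\ll T\Lambda$, we have $|E|\ll T\Lambda\,2^{-\Lambda^{0.001}}$. At most $T|E|$ pairs $(a,b')$ are involved, and each belongs to at most $\tau(ab'-1)$ words. By the Cauchy--Schwarz inequality the number of exceptions is at most
$$\Big(T|E|\sum_{m\leq T^2}\tau(m+1)\tau(m)^2\Big)^{1/2}\ll\big(T|E|\,T^2\Lambda^7\big)^{1/2}=o(T^2).\qedhere$$
\end{proof}

\subsection{From words to bundles}

\begin{proof}[Proof of Theorem \ref{main}]
A hyperbolic punctured torus bundle has a unique fibration. It determines, and is determined by, the sign of the trace together with the sequence $(c_1,\ldots,c_N)$ up to rotation and reversal. There are $\gg T^2$ words of trace at most $T$, and each bundle comes from $O(\Lambda)$ of them. So there are $\gg T^2/\Lambda$ bundles to consider. We must show that $o(T^2/\Lambda)$ of them are exceptional.

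Since $c_1\cdots c_N\leq a$ and $\zeta(3/2)<e$, the number of words in $W$ with $N\leq\Lambda/4$ is at most
$$\sum_{N\leq\Lambda/4}T^{3/2}\zeta(3/2)^N\ll T^{7/4}.$$
A word in $W$ that is a proper power of a word of even length has a root with $a\leq T^{1/2}$, so there are $O(T\Lambda)$ of these. We may ignore the bundles coming from words of either kind.

Each remaining bundle comes from at least $\Lambda/8$ distinct words of $W$, namely the even rotations of any one of its words. If the bundle is exceptional, then none of these words satisfies the hypotheses of Proposition \ref{criterion}. Each word gives two bundles, so by Proposition \ref{most} there are $o(T^2/\Lambda)$ exceptional bundles.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bp}
K.~L. Baker and K.~L. Petersen, \emph{Character varieties of once-punctured torus bundles with tunnel number one}, arXiv:1211.4479.

\bibitem{bow}
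B.~H. Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. \textbf{77} (1998), 697--736.

\bibitem{blz}
S.~Boyer, E.~Luft and X.~Zhang, \emph{On the algebraic components of the $SL(2,\mathbb{C})$ character varieties of knot exteriors}, Topology \textbf{41} (2002), 667--694.

\bibitem{bur}
G.~Burde, \emph{$SU(2)$-representation spaces for two-bridge knot groups}, Math. Ann. \textbf{288} (1990), 103--119.

\bibitem{can}
S.~Cantat, \emph{Bers and H\'enon, Painlev\'e and Schr\"odinger}, Duke Math. J. \textbf{149} (2009), 411--460.

\bibitem{ct}
E.~Chesebro and S.~Tillmann, \emph{Not all boundary slopes are strongly detected by the character variety}, arXiv:math/0510418.

\bibitem{cjr}
M.~Culler, W.~Jaco and H.~Rubinstein, \emph{Incompressible surfaces in once-punctured torus bundles}, Proc. London Math. Soc. \textbf{45} (1982), 385--419.

\bibitem{cs}
M.~Culler and P.~Shalen, \emph{Varieties of group representations and splittings of 3-manifolds}, Ann. of Math. \textbf{117} (1983), 109--146.

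\bibitem{ceo}
C.~L. Curtis, K.~Ebke and K.~O'Connor, \emph{Weights of essential surfaces in 2-bridge knot complements}, arXiv:2605.21639.

\bibitem{dan}
J.~Danciger, \emph{Ideal triangulations and geometric transitions}, arXiv:1305.5276.

\bibitem{fh}
W.~Floyd and A.~Hatcher, \emph{Incompressible surfaces in punctured-torus bundles}, Topology Appl. \textbf{13} (1982), 263--282.

\bibitem{fkn}
S.~Friedl, T.~Kitayama and M.~Nagel, \emph{Representation varieties detect essential surfaces}, Math. Res. Lett. \textbf{25} (2018), 803--817.

\bibitem{gmt}
G.~S. Garden, B.~Martin and S.~Tillmann, \emph{Essential tori in 3-manifolds not detected in any characteristic}, arXiv:2411.15680.

\bibitem{gt}
G.~S. Garden and S.~Tillmann, \emph{An invitation to Culler-Shalen theory in arbitrary characteristic}, arXiv:2411.06859.

\bibitem{hps}
M.~Heusener, J.~Porti and E.~Su\'arez, \emph{Regenerating singular hyperbolic structures from Sol}, J. Differential Geom. \textbf{59} (2001), 439--478.

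\bibitem{hk}
C.~D. Hodgson and S.~P. Kerckhoff, \emph{Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery}, J. Differential Geom. \textbf{48} (1998), 1--59.

\bibitem{iwa}
H.~Iwaniec, \emph{On the problem of Jacobsthal}, Demonstratio Math. \textbf{11} (1978), 225--231.

\bibitem{khi}
A.~Ya. Khinchin, \emph{Continued fractions}, University of Chicago Press, 1964.

\bibitem{lp}
J.~Leach and K.~L. Petersen, \emph{Symmetries and detection of surfaces by the character variety}, arXiv:1911.00415.

\bibitem{oht}
T.~Ohtsuki, \emph{Ideal points and incompressible surfaces in two-bridge knot complements}, J. Math. Soc. Japan \textbf{46} (1994), 51--87.

\bibitem{seg}
H.~Segerman, \emph{Detection of incompressible surfaces in hyperbolic punctured torus bundles}, arXiv:math/0610302.

\bibitem{ty}
S.~Tillmann and Y.~Yao, \emph{On the topology of character varieties of once-punctured torus bundles}, Algebr. Geom. Topol. \textbf{25} (2025), 5389--5437.

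\end{thebibliography}

\end{document}
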